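\documentclass[twocolumn,prl]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Exact fluctuation density-of-states tail and fluctuon energy at the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fluctuation tail of the density of states for an electron coupled to a classical order parameter at its critical point. At weak coupling $g$ the exponent of the tail is proved to be given, constant included, by a local variational principle that involves only the equation of state. For the Ising model the proof is uniform in $T\geq T_c$. On the square lattice at $T_c$ it covers the entire tail, which starts as $\exp(-c_0|E|^{15}/g^{16})$ and crosses over to a Lifshitz law governed by the true dimensionality rather than the anomalous one. The energy and size of the fluctuon and the self-trapping condition follow.
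\end{abstract}

\maketitle

A carrier coupled to a fluctuating order parameter can lower its energy by ordering the medium around itself. The resulting state, called magnetic polaron, ferron or fluctuon, is basic to the physics of magnetic semiconductors \cite{krivoglaz,nagaev}. In the one-electron spectrum it corresponds to the rare ordered regions that produce the tail of the density of states (DOS) \cite{brinkman,lifshitz}. Krivoglaz \cite{krivoglaz} described it by a local functional built from the free energy in a homogeneous field. That description has been regarded as invalid at the critical point, where the correlation length is infinite. Auslender and Katsnelson \cite{AK1} treated this case by Feynman's variational method. They concluded that the DOS at a distance $\epsilon$ from the band edge behaves as $\exp(-{\rm const}\,\epsilon^{-d/2})$, with the space dimensionality $D$ replaced by $d=D-2+\eta$. Their subsequent study \cite{AK2} used the Gaussian approximation for the fluctuations.

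Sharper results exist for other kinds of disorder. The optimal fluctuation method for Gaussian potentials goes back to Refs.~\cite{HL,ZL}. The exact Lifshitz constant was established for Poissonian traps by Donsker and Varadhan \cite{DV} and for Gibbsian traps by Sznitman \cite{sznitman}. Logarithmic corrections \cite{BK}, weak-disorder tails \cite{klopp} and a variational formula for weak Poissonian potentials \cite{MW} are known for independent scatterers. For the critical planar Ising model, Camia, Garban and Newman \cite{CGN2} proved that the scaled magnetization of a block has the tail $\exp(-{\rm const}\,x^{16})$. We know of no exact result for the DOS in the energy range controlled by critical fluctuations.

Here we prove that the local functional is asymptotically exact even at the critical point. The physical reason is that the ordered region has its own, finite, correlation length, which is smaller than the size of the state throughout the tail. The Lifshitz exponent turns out to be $D/2$, so the conclusion of Ref.~\cite{AK1} has to be corrected. The critical exponents govern a different, non-Gaussian part of the tail, which we find with its constant.

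Let $D=2$ or $3$. We set $\hbar$, the effective mass and the lattice constant to unity, so the bandwidth is of order one. Each site of the cubic lattice carries a unit vector $\mathbf s_x$ with $n$ components ($n=1,2,3$ for the Ising, $XY$ and Heisenberg models). The statistical weight is $\exp(J\sum\mathbf s_x\cdot\mathbf s_y)$, summed over nearest neighbors, with $J\geq0$. Averages $\langle\cdots\rangle$ and probabilities $P$ refer to an infinite-volume limit of periodic cubes of even side. As in Ref.~\cite{AK1}, the electron Hamiltonian is $\mathcal H[\varphi]$, where
\begin{equation}
\mathcal H[u]=-\tfrac12\nabla^2-gu(\mathbf r),\qquad g>0,
\end{equation}
and $\varphi(\mathbf r)$ is the first component of the spin in the unit cell containing $\mathbf r$. We write $N(E)$ for the mean number of levels below $E$ per unit volume, and put
\[
w=-E/g,\qquad \epsilon=E+g,\qquad \ell=|E|^{-1/2}.
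\]
The sign $\simeq$ means that a ratio tends to one, and $c,C$ denote positive constants.

Let $p(h)$ be the logarithm of the spin partition function per site with the extra weight $\exp(h\sum\varphi_x)$. Put $f(h)=p(h)-p(0)$, $m(h)=f'(h)$ and $m_0=m(+0)$. The Legendre transform
\begin{equation}
\Gamma(m)=\sup_h\,[hm-f(h)]
\end{equation}
is even, convex, and positive for $|m|>m_0$. The least cost of a well that binds a level at $E\in(-g,0)$ is
\begin{equation}
S(E)=\inf_u\int\Gamma(u(\mathbf r))\,d\mathbf r=g^{-D/2}I(w),
\label{S}
\end{equation}
where $0\leq u\leq1$ and $\inf{\rm spec}\,\mathcal H[u]\leq E$. The second equality follows by dilation. For the same reason, multiplying the kinetic energy by $\mu$ multiplies $S$ by $\mu^{D/2}$.

We shall prove two statements. The first is that for any $n$, any $J$ and any $w_0>m_0$,
\begin{equation}
\ln N(E)\simeq-S(E)\qquad(g\to0),
\label{main1}
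\end{equation}
uniformly in $w_0\leq w<1$.

The second extends this to small $w$ for the Ising model with $J\leq J_c$, where $m_0=0$ \cite{yang,ADS}. Let $M(r)$ be the magnetization at the center of the cube $[-r,r]^D$ with plus spins on its boundary, $M(0)=1$, and define
\begin{equation}
\rho(\ell)=\max_{0\leq r\leq\ell}M(r)\Big(\frac{1+r}{\ell}\Big)^{3/4},\qquad
\Lambda=\frac{w}{\rho(\ell)}.
\label{Lambda}
\end{equation}
Note that $\rho(\ell)\to0$ as $\ell\to\infty$. Then
\begin{equation}
N(E)=|E|^{D/2}\exp\{-S([1+o(1)]E)\}
\label{main2}
\end{equation}
as $\Lambda\to\infty$, uniformly in $w\leq1/4$ and $J\leq J_c$. Precisely, for each $\theta>0$, $N(E)$ lies between the values of the right-hand side with $o(1)$ replaced by $\pm\theta$, once $\Lambda$ exceeds a number depending only on $\theta$ and $D$. Neither statement uses a scaling hypothesis.

We begin with three properties of $S$. First, $I$ is positive and continuous for $m_0<w<1$. To see this, put $g=1$ and fix $w'\in(m_0,w)$. Take a nearly optimal $u$, a normalized approximate ground state $\psi$ with kinetic energy $K$, and the set $\Omega=\{u>w'\}$. Then $K\leq1$ and
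\[
(w-w')/2\leq\int_\Omega\psi^2\leq C|\Omega|^{1/2}K^{D/4},
\]
by the H\"older and Gagliardo--Nirenberg inequalities. Hence $|\Omega|\geq c$ and $I\geq c\Gamma(w')>0$. Since $|\Omega|\Gamma(w')\leq I+1$, we also have $K\geq c$. Stretching $u$ and $\psi$ by $1+s$, with $s$ small, thus lowers the energy by at least $cs$ and multiplies the cost by $(1+s)^D$. The constants are locally uniform in $w$ and $I$ is nondecreasing, so $I$ is continuous.

Second, as $z\to0$,
\begin{equation}
\Gamma(1-z)\simeq
\begin{cases}
\kappa\equiv p(0)-DJ, & n=1,\\
\frac{n-1}{2}\ln(1/z), & n\geq2.
\end{cases}
\label{kappa}
\end{equation}
For $n=1$ this is the limit of $h-f(h)$ at large $h$. For $n\geq2$ it holds because $f$ differs by at most $2DJ$ from its value for free spins, $h-\frac{n-1}{2}\ln h+O(1)$. It follows that
\begin{equation}
S(E)\simeq v_D\,\epsilon^{-D/2}\,\Gamma(1-\epsilon/g)\qquad(w\to1).
\label{Sedge}
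\end{equation}
Here $v_D$ is the volume of the ball in which $-\frac12\nabla^2$ has lowest Dirichlet level $1$. Thus $v_2=\pi j_0^2/2$, with $j_0$ the first zero of the Bessel function $J_0$, and $v_3=\sqrt2\pi^4/3$.

For the upper bound in Eq.~(\ref{Sedge}), take $u=1-\theta\epsilon/g$ on a ball of volume $v_D[(1-\theta)\epsilon]^{-D/2}$ and let $\theta$ be small. For the lower bound, fix a large $\lambda$ and let $\Omega=\{u>1-\lambda\epsilon/g\}$. Then $\mathcal H[u]+g$ is bounded below by the Hamiltonian of a square well of shape $\Omega$ and depth $\lambda\epsilon$. Symmetric rearrangement turns $\Omega$ into a ball without raising the lowest level. The least volume for which this level is at most $\epsilon$ is $\epsilon^{-D/2}$ times a number tending to $v_D$ as $\lambda\to\infty$. Finally, the cost is at least $|\Omega|\Gamma(1-\lambda\epsilon/g)$, and the function (\ref{kappa}) is slowly varying.

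Third, suppose that $m(h)\simeq Ah^{1/\delta}$ at small $h$, with $\delta>1$, and put $q=\delta+1$. Then $\Gamma(m)\simeq m^q/(qA^\delta)$, and as $w\to0$,
\begin{equation}
S(E)\simeq c_0\frac{|E|^\zeta}{g^q},\quad
\zeta=q-\frac D2,\quad c_0=\frac{\mathcal U_q}{qA^\delta}.
\label{Scrit}
\end{equation}
Here $\mathcal U_q$ is the infimum of $\int U^q$ over wells $U\geq0$ for which $-\frac12\nabla^2-U$ has a level at or below $-1$. This is Keller's problem \cite{keller}. For $q>D/2$ the infimum is positive, and it is attained at $U=\psi^{2/\delta}$, where $\psi$ is the positive radial decaying solution of $-\frac12\nabla^2\psi+\psi=\psi^{1+2/\delta}$.

To verify Eq.~(\ref{Scrit}), write $u=wU(\mathbf r/\ell)$, so that the cost is $\ell^D\int\Gamma(wU)$. A bounded trial well gives the upper bound. For a nearly optimal well and a fixed $m_1>0$, the set $\{wU>m_1\}$ has volume $O(w^q)$ and contributes $O(w^{q-2})$ to $\int U^2$. By the Sobolev inequality this part of $U$ is bounded by $o(1)(1-\nabla^2)$, so removing it shifts the level by $o(1)$. On the rest, the power law for $\Gamma$ is arbitrarily accurate when $m_1$ is small. This gives the lower bound.

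To connect $S$ with $N$ we use the standard reduction to a cube $B$ of integer side $L$. If $\mathcal N_B(E)$ counts the Dirichlet levels of $\mathcal H[\varphi]$ in $B$ up to $E$, then
\begin{equation}
\langle\mathcal N_B(E)\rangle\leq L^DN(E)\leq C\langle\mathcal N_B(E+CL^{-2})\rangle.
\label{box}
\end{equation}
The left inequality is Dirichlet bracketing. The right one follows from the min-max principle and the localization formula \cite{CFKS}
\[
\mathcal H=\sum_i\chi_i\mathcal H\chi_i-\tfrac12\sum_i|\nabla\chi_i|^2,\qquad\sum_i\chi_i^2=1,
\]
with the $\chi_i$ supported in overlapping translates of $B$. Let $E_B[u]$ denote the lowest Dirichlet level of $\mathcal H[u]$. The same formula shows that any profile admissible in Eq.~(\ref{S}) has a translate with $E_B[u]\leq E+CL^{-2}$.

The model is reflection positive, and the chessboard estimate \cite{FILS} states that
\begin{equation}
\Big\langle\exp\sum_xh_x\varphi_x\Big\rangle\leq\exp\sum_xf(h_x)
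\label{chess}
\end{equation}
for any finitely supported real field $h_x$. So the local approximation is a strict bound, whatever the correlation length.

Divide $B$ into $k=(L/b)^D$ cubic blocks $Q$ of side $b$. Denote averaging over the blocks by a bar, and put $X_Q=|Q|\Gamma(\bar\varphi_Q)$. Apply Chebyshev's inequality to Eq.~(\ref{chess}) with $h_x$ constant on each block, for both signs of each $\bar\varphi_Q$. For any family of blocks this gives
\[
P(X_Q\geq y_Q\text{ for all }Q)\leq\prod_Q2e^{-y_Q}.
\]
Let $F$ be nondecreasing with $F(0)=1$. Writing $F(X)=1+\int\mathbf 1[X\geq y]\,dF(y)$ and expanding the product, we obtain
\begin{equation}
\Big\langle\prod_QF(X_Q)\Big\rangle\leq\Big[1+2\int e^{-y}dF(y)\Big]^k.
\label{moment}
\end{equation}
If $E_B[\bar\varphi]\leq E$, then $|\bar\varphi|$, extended by zero, is admissible in Eq.~(\ref{S}), so $\sum X_Q\geq S(E)$. The choice $F(y)=e^{(1-\theta)y}$ therefore yields
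\begin{equation}
P(E_B[\bar\varphi]\leq E)\leq(2/\theta)^k\,e^{-(1-\theta)S(E)}.
\label{upper}
\end{equation}

In the opposite direction, as $b\to\infty$,
\begin{equation}
P(\bar\varphi_Q\geq m)\geq e^{-|Q|\{[1+o(1)]\Gamma(m)+o(1)\}},
\label{lanford}
\end{equation}
uniformly in $0\leq m\leq1$, and also conditionally on any spins outside $Q$. For fixed $m<1$ this is the classical large-deviation theorem for Gibbs states \cite{lanford}; the boundary condition changes the logarithm only by $O(b^{D-1})$. For $n=1$ and $m=1$ it is the weight of the aligned configuration. Monotonicity in $m$ and continuity of $\Gamma$ make the bound uniform on $[0,1]$ for $n=1$, and on compact subsets of $[0,1)$ for $n\geq2$. In the latter case, each spin satisfies $\varphi_x\geq m$ with conditional probability at least $c(1-m)^{(n-1)/2}$. By Eq.~(\ref{kappa}) this covers $m$ close to $1$.

We can now prove Eq.~(\ref{main1}). Fix a small $\theta$ and then $R$ so large that $CR^{-2}\leq\theta$ in Eq.~(\ref{box}). Let $b=\lceil g^{-1/4}\rceil$, and let $L$ be a multiple of $b$ between $R\epsilon^{-1/2}$ and $2R\epsilon^{-1/2}$. For $|u|\leq1$ put $V=g(1-u)$. Since $0\leq V\leq2g$ and $\int V\bar\psi^2=\int\bar V\bar\psi^2$, the Poincar\'e inequality gives
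\begin{align*}
\big|\,\|V^{1/2}\psi\|_2-\|\bar V^{1/2}\psi\|_2\big|
&\leq2\sqrt{2g}\,\|\psi-\bar\psi\|_2\\
&\leq Cb\sqrt g\,\|\nabla\psi\|_2.
\end{align*}
As $b\sqrt g\to0$, we have, uniformly in $u$,
\begin{equation}
E_B[u]+g\simeq E_B[\bar u]+g.
\label{coarse}
\end{equation}
Moreover $\mathcal N_B(E+\theta\epsilon)\leq CR^D$, because $\mathcal H+g\geq-\frac12\nabla^2$. Equations (\ref{box}), (\ref{upper}) and (\ref{coarse}) then give
\[
\ln N(E)\leq-(1-\theta)S(E+2\theta\epsilon)+o(\epsilon^{-D/2}).
\]

Conversely, take a nearly optimal $u$ for the energy $E-3\theta\epsilon$, translated so that $E_B[u]\leq E-2\theta\epsilon$. By Eq.~(\ref{coarse}), applied to $u$ and to $\varphi$, the event $\bar\varphi\geq\bar u$ implies $E_B[\varphi]\leq E$. We apply Eq.~(\ref{lanford}) block by block and use $\int_B\Gamma(\bar u)\leq\int_B\Gamma(u)$. This gives
\[
\ln N(E)\geq-[1+o(1)]S(E-3\theta\epsilon)-o(\epsilon^{-D/2}).
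\]
The first two properties of $S$ show that $S\geq c\epsilon^{-D/2}$. They also show that the relative effect of the shifts by $O(\theta\epsilon)$ vanishes with $\theta$, uniformly in $w_0\leq w<1$. Equation (\ref{main1}) follows.

At the band edge the coupling need not be small. For bounded $g$ and $\epsilon/g\to0$,
\begin{equation}
\ln N(E)\simeq-\frac{v_D}{\epsilon^{D/2}}\times
\begin{cases}
\kappa, & n=1,\\
\frac{n-1}{2}\ln(g/\epsilon), & n\geq2.
\end{cases}
\label{edge}
\end{equation}
Indeed, at fixed $\epsilon$ a decrease of $g$ can only increase $N$. Replacing $g$ by $g/\ln(g/\epsilon)$ and using Eqs.~(\ref{main1}) and (\ref{Sedge}) gives the upper bound. For the lower bound, require $\varphi\geq1-\theta\epsilon/g$ on the ball used for Eq.~(\ref{Sedge}). The probability of this is bounded by Eq.~(\ref{lanford}) with $m=1$ for $n=1$, and by the single-spin estimate for $n\geq2$.

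For $n=1$ and fixed $g$, Eq.~(\ref{edge}) is the lattice counterpart of Sznitman's result \cite{sznitman}. On the critical square lattice, Onsager's solution \cite{onsager} gives $\kappa=2G/\pi+\frac12\ln2-\ln(1+\sqrt2)$, with $G$ the Catalan constant. Hence $\ln N\simeq-v_2\kappa/\epsilon$ with $v_2\kappa\approx0.439$, instead of the $\epsilon^{-1/8}$ law of Ref.~\cite{AK1}. The discrepancy can be traced to the higher cumulants of $\varphi$. The cumulant of order $i$ has scaling dimension $id/2$, whereas the value used in Ref.~\cite{AK1} is $(i-1)d$. These agree only for $i=2$.

We turn to Eq.~(\ref{main2}). Now the binding energy is much smaller than $g$, and the estimates (\ref{lanford}) and (\ref{coarse}) are too crude. We replace them with the help of the Griffiths--Hurst--Sherman (GHS) inequality \cite{GHS}: in nonnegative fields, all second derivatives of $\langle\varphi_x\rangle$ with respect to the fields are nonpositive. Its use with plus boundary conditions follows Ref.~\cite{CGN1}. In particular $m(h)$ is concave, so $f(\lambda h)\leq\lambda^2f(h)$ for $\lambda\geq1$, and
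\begin{equation}
\Gamma(m)/m^2\ \text{ is nondecreasing for }m>0.
\label{quad}
\end{equation}

Consider a block of side $b=a\ell$, with $a\leq1$. By Eq.~(\ref{Lambda}), $M(r)\leq\rho(\ell)[\ell/(1+r)]^{3/4}$ for $r\leq\ell$. Conditioning on the spins outside two cubes gives $\langle\varphi_0\varphi_x\rangle\leq M(\lfloor|x|_\infty/2\rfloor)^2$. We sum these bounds over the block. Both $\langle\bar\varphi_Q^2\rangle^{1/2}$ and the mean of $\bar\varphi_Q$ with plus spins outside $Q$ are then at most
\begin{equation}
\sigma=Cw\Lambda^{-1}a^{-3/4}.
\label{sigma}
\end{equation}
Let $m_Q(h,h')$ be the mean of $\bar\varphi_Q$ with the field $h\geq0$ inside $Q$ and $h'\geq0$ outside. Then $m_Q(h,h)=m(h)$, and monotonicity together with GHS gives
\begin{equation}
0\leq m(h)-m_Q(h,0)\leq m_Q(0,h)\leq\sigma.
\label{ghs}
\end{equation}
GHS also bounds the variance of $\bar\varphi_Q$ in these fields by $\sigma^2$. Hence $m(h)\leq\sigma+|Q|\sigma^2h$, and
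\begin{equation}
|Q|\Gamma(m)\geq\tfrac12(m/\sigma-1)^2\qquad(m\geq\sigma).
\label{gauss}
\end{equation}

The replacement for Eq.~(\ref{lanford}) is
\begin{equation}
P(\bar\varphi_Q\geq m-6\sigma)\geq\tfrac12e^{-|Q|\Gamma(m)},\quad0\leq m\leq1.
\label{lower}
\end{equation}
For $m\leq6\sigma$ it holds by symmetry. Otherwise choose $h$ with $m(h)=m-3\sigma$ and apply this field in $Q$ only. By Eq.~(\ref{ghs}) and Chebyshev's inequality, $\bar\varphi_Q$ then lies in $[m-6\sigma,m-\sigma]$ with probability at least $3/4$. Integration of Eq.~(\ref{ghs}) gives $\langle e^{h|Q|\bar\varphi_Q}\rangle\geq e^{|Q|[f(h)-h\sigma]}$. Removing the field leaves a probability of at least $\frac34e^{-|Q|[hm-f(h)]}$, which proves Eq.~(\ref{lower}).

The scale of the cost is set by $S_0=\ell^D\Gamma(3w)$:
\begin{equation}
c\Lambda^2\leq S(E/2)\leq S(2E)\leq CS_0.
\label{scale}
\end{equation}
For the last inequality take $u=3w$ on a ball of radius $C\ell$. For the first, note that the part $u''$ of an admissible profile on the set $\{u>w/4\}$ must itself bind a level at or below $E/4$. Since $\mathcal U_2>0$, this requires $\int u''^2\geq cw^2\ell^D$. By Eq.~(\ref{quad}) the cost is at least $c\ell^D\Gamma(w/4)$, and Eq.~(\ref{gauss}) with $b=\lfloor\ell\rfloor$ completes the bound.

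The replacement for Eq.~(\ref{coarse}) is expressed through $\mathcal E[\psi]=\int(\frac12|\nabla\psi|^2+|E|\psi^2)$, with $\psi$ vanishing outside $B$. For any splitting $u=u'+u''$,
\begin{equation}
g\Big|\int(u-\bar u)\psi^2\Big|\leq\frac Cw\Big(a\|u'\|_\infty+\frac{a^{1/2}\|u''\|_2}{\ell^{D/2}}\Big)\mathcal E[\psi].
\label{poinc}
\end{equation}
To check this, measure lengths in units of $\ell$, put $v=\psi^2$ and write the integral as $\int u(v-\bar v)$. The Poincar\'e--Sobolev inequalities on the blocks give $\|v-\bar v\|_1\leq Ca\|\nabla v\|_1$ and $\|v-\bar v\|_2\leq Ca^{1-D/6}\|\nabla v\|_{3/2}$. The two gradient norms are at most $2\|\psi\|_2\|\nabla\psi\|_2$ and $2\|\psi\|_6\|\nabla\psi\|_2$. Both are bounded by $C\|\psi\|_{H^1}^2$ for $D\leq3$.

We apply Eq.~(\ref{poinc}) on all dyadic scales. Fix $\theta$ and $R$ as before. Let $b=a\ell$ be the largest power of two below a small fixed fraction of $\ell$, to be chosen depending on $\theta$. Let $L$ be a multiple of $b$ between $R\ell$ and $2R\ell$. We then let $\Lambda\to\infty$, which forces $\ell\to\infty$, while $k$ stays bounded.

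For $2^j\leq b$, put $a_j=2^j/\ell$ and let $\varphi_j$ be the average of $\varphi$ over blocks of side $2^j$. Call such a block exceptional if $|\varphi_j|>3wa_j^{-7/8}$ on it, and let $Y_j$ be the sum of $X_Q$ over the exceptional blocks. By Eqs.~(\ref{sigma}) and (\ref{gauss}), each of them has $X_Q\geq y_j=c\Lambda^2a_j^{-1/4}$. Use Eq.~(\ref{moment}) with $F(y)=e^{y/2}$ for $y\geq y_j$ and $F=1$ otherwise. For large $\Lambda$ and all $j$,
\[
\langle e^{Y_j/2}\rangle\leq(1+4e^{-y_j/2})^{(2R/a_j)^D}\leq2.
\]
For $s\geq1$, let $\mathcal G_s$ be the event that $Y_j\leq sS_0a_j^{-1/2}$ for all $j$. Since $S_0\geq1$ for large $\Lambda$, summation over $j$ gives
\begin{equation}
1-P(\mathcal G_s)\leq C\exp[-sS_0/(2\sqrt a)].
\label{good}
\end{equation}

On $\mathcal G_s$, Eq.~(\ref{quad}) shows that the part $\varphi_j''$ of $\varphi_j$ on the exceptional blocks obeys
\begin{equation}
\|\varphi_j''\|_2^2\leq9w^2Y_j/\Gamma(3w)\leq9w^2\ell^Dsa_j^{-1/2}.
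\label{L2}
\end{equation}
Now $\varphi_0=\varphi$, and $\varphi_{j+1}$ is the block average of $\varphi_j$. By Eq.~(\ref{poinc}), the difference $\varphi_j-\varphi_{j+1}$ contributes at most $C(a_j^{1/8}+\sqrt s\,a_j^{1/4})\mathcal E[\psi]$ to the energy. Summing the geometric series, we get for $2^i\leq b$
\begin{equation}
g\Big|\int(\varphi-\varphi_i)\psi^2\Big|\leq C\sqrt s\,a_i^{1/8}\,\mathcal E[\psi].
\label{chain}
\end{equation}
The constants in Eqs.~(\ref{sigma})--(\ref{chain}) depend only on $D$. We take $a$ so small that on $\mathcal G_1$ the replacement of $\varphi$ by $\bar\varphi$ costs at most $\theta\mathcal E[\psi]$.

Equation (\ref{chain}) also controls the number of levels. On $\mathcal G_s$ take the largest $i$ for which its coefficient is at most $1/2$. If there is none, take $i=0$, for which the left-hand side vanishes. Then $a_i\geq cs^{-4}$, where from now on constants may depend on $\theta$. Equation (\ref{L2}) gives $|\varphi_i|\leq Cws^8$, so $\mathcal H[\varphi]\geq-\frac14\nabla^2-Cs^8|E|$ in $B$. Therefore
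\begin{equation}
\mathcal N_B(E')\leq C(s^8+E'\ell^2)^{D/2}\qquad(E'\geq0).
\label{count}
\end{equation}
Summing over integer $s$ with Eq.~(\ref{good}), we see that the complement of $\mathcal G_1$ contributes at most $Ce^{-S_0/(2\sqrt a)}$ to $\langle\mathcal N_B(0)\rangle$.

On $\mathcal G_1$ the count is bounded. A level below $(1-\theta)E$ then implies a level below $(1-2\theta)E$ for the potential $\bar\varphi$ with the kinetic energy multiplied by $1-\theta$. Equations (\ref{box}) and (\ref{upper}) give
\begin{align}
\ell^DN(E)\leq{}&C\exp[-(1-\theta)^{1+D/2}S((1-2\theta)E)]\notag\\
&+C\exp[-S_0/(2\sqrt a)].
\label{up2}
\end{align}

For the lower bound, multiply the kinetic energy by $1+2\theta$. Take a profile $u$ that binds a level at $(1+4\theta)E$ and has cost at most $S_1=(1+3\theta)^{D/2}S((1+4\theta)E)$. By Eq.~(\ref{scale}), $S_1/S_0$ is bounded independently of $\theta$. Now make four replacements:

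(i) Confine the state to $B$. For large $R$ this costs $\theta|E|$.

(ii) Replace $u$ by $\bar u$. Split $u$ at the height $3w$. By Eq.~(\ref{quad}) the high part has $\|u''\|_2^2\leq9w^2\ell^DS_1/S_0$, so for small $a$ Eq.~(\ref{poinc}) bounds the cost by $\theta\mathcal E$.

(iii) On the event $\bar\varphi\geq\bar u-6\sigma$, replace $\bar u$ by $\bar\varphi$. This costs $6g\sigma\leq\theta|E|$ for large $\Lambda$.

(iv) On $\mathcal G_1$, replace $\bar\varphi$ by $\varphi$, at the cost $\theta\mathcal E$.

These losses add up to the margin allowed, so $E_B[\varphi]\leq E$ when both events occur. Increasing events are positively correlated \cite{FKG}, so the bounds (\ref{lower}) for different blocks can be multiplied. With Eqs.~(\ref{box}) and (\ref{good}) this yields
\begin{equation}
L^DN(E)\geq2^{-k}e^{-S_1}-C\exp[-S_0/(2\sqrt a)].
\label{low2}
\end{equation}

By Eq.~(\ref{scale}), the last terms in Eqs.~(\ref{up2}) and (\ref{low2}) are negligible for small $a$, and the constant prefactors are negligible as $\Lambda\to\infty$. Finally, the substitution $u\to\lambda u(\sqrt\lambda\,\mathbf r)$ and Eq.~(\ref{quad}) show that $S(\lambda E)\leq\lambda^{2-D/2}S(E)$ for $\lambda\leq1$. The factors $1+O(\theta)$ in front of $S$ can thus be moved into its argument. This proves Eq.~(\ref{main2}).

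Let us now put $J=J_c$ in the Ising model and use the critical power laws
\begin{equation}
m(h)\simeq Ah^{1/\delta},\quad M(r)\leq Cr^{-d/2},\quad\delta+1=\frac{2D}{d},
\label{scaling}
\end{equation}
with $d\leq3/2$. On the square lattice these are theorems, with $\delta=15$ \cite{CJN} and $d=1/4$ \cite{DHN}. In three dimensions they are the usual scaling hypothesis, with $d\approx1.036$ and $\delta\approx4.79$ \cite{bootstrap}. The results below that use Eq.~(\ref{scaling}) are therefore unconditional for $D=2$ and conditional for $D=3$. A recent preprint \cite{onearm} announces polynomial decay of $M(r)$ for $D=3$. That alone would make Eq.~(\ref{main2}) applicable down to $|E|=g^{1+c}$.

Under Eq.~(\ref{scaling}), $\Lambda\geq c(|E|/E_*)^{1-d/4}$, where $E_*=g^{4/(4-d)}$. Equations (\ref{main1}) and (\ref{main2}) and the properties of $S$ then combine into
\begin{equation}
\ln\frac{N(E)}{|E|^{D/2}}\simeq-g^{-D/2}I\Big(\frac{|E|}{g}\Big),\quad E_*\ll|E|<g,
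\label{whole}
\end{equation}
as $g\to0$. For $|E|\ll g$ the right-hand side is asymptotic to $-c_0(|E|/E_*)^\zeta$, by Eq.~(\ref{Scrit}). In particular, on the square lattice
\begin{equation}
\ln\frac{N(E)}{|E|}\simeq-\frac{\mathcal U_{16}}{16A^{15}}\frac{|E|^{15}}{g^{16}},\quad g^{16/15}\ll|E|\ll g.
\label{fifteen}
\end{equation}
The Gaussian approximation would give the exponent $2-d/2=15/8$ instead of $15$. In three dimensions $\zeta\approx4.29$.

The range in Eq.~(\ref{whole}) cannot be enlarged. Apply Eqs.~(\ref{count}) and (\ref{low2}) at a large fixed value of $|E|/E_*$. By monotonicity, $N$ is of order $E_*^{D/2}$ for all $|E|\lesssim E_*$, and
\begin{equation}
N(E')\leq C(E_*+E')^{D/2}\qquad(E'\geq0).
\label{bulk}
\end{equation}

It remains to find the fluctuon free energy $\mathcal F=-T\ln(Z/Z_0)$, where
\[
Z=\beta\int e^{-\beta E}N(E)\,dE,\qquad Z_0=(2\pi\beta)^{-D/2}.
\]
Here $T=1/\beta$ is the critical temperature in our energy units, and $J=J_c$ stays fixed. Let $\Phi(\beta)=\sup_{E<0}[\beta|E|-S(E)]$. This function is convex. By Eqs.~(\ref{S}) and (\ref{Scrit}) it is of order $\min\{(\beta E_*)^{\zeta/(\zeta-1)},\beta g\}$. Changing $\beta$ by a factor $1+\theta$ therefore changes $\Phi$ by a factor $1+O(\theta)$. Also, $\Phi\gg\beta E_*$ when $g\to0$ and $T\ll E_*$.

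In this limit, Eq.~(\ref{bulk}) shows that the energies above $-CE_*$ contribute only $e^{o(\Phi)}$ to $Z/Z_0$. By Eq.~(\ref{whole}) the remaining energies contribute at most
\[
C\exp\sup_{E<0}\,[(1+\theta)\beta|E|-(1-\theta)S(E)].
\]
Conversely, $Z\geq e^{-\beta E}N(E)$ for every $E$. We use this where $\beta|E|-(1+\theta)S(E)$ is nearly maximal, which requires $|E|\gg E_*$. Hence $\mathcal F\simeq-T\Phi$. Minimizing over the profile at fixed $\psi$, we can write this as
\begin{equation}
\mathcal F\simeq\inf_{\|\psi\|_2=1}\int\Big[\tfrac12|\nabla\psi|^2-Tf(\beta g\psi^2)\Big]d\mathbf r,
\label{kriv}
\end{equation}
which is the local functional of Krivoglaz. For $T\gtrsim E_*$ the same upper estimates give $Z/Z_0\leq C$, while $Z\geq Z_0$ by Jensen's inequality. Self-trapping, in the sense $|\mathcal F|\gg T$, thus occurs at weak coupling if and only if
\begin{equation}
T\ll g^{4/(4-d)}.
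\label{cond}
\end{equation}
This replaces the condition $T\lesssim g^{1+d/2}$ of Ref.~\cite{AK1}.

In the window $g^{1+D/2}\ll T\ll E_*$ the optimal $w$ tends to zero, and Eq.~(\ref{Scrit}) gives
\begin{equation}
\mathcal F\simeq-\frac{\zeta-1}{\zeta}E_0,\qquad
E_0=\Big(\frac{g^{\delta+1}}{\zeta c_0T}\Big)^{1/(\zeta-1)}.
\label{energy}
\end{equation}
We define the fluctuon size $l$ by equating the mean kinetic energy to $1/(2l^2)$. Multiplying the kinetic term by $\mu$ replaces $T$ by $\mu^{D/2}T$ in Eq.~(\ref{energy}). Since $\ln Z$ is convex in $\mu$, the asymptotics may be differentiated, and
\begin{equation}
l\simeq(\zeta/DE_0)^{1/2}.
\end{equation}
On the square lattice $\mathcal F\simeq-\frac{14}{15}(15c_0T)^{-1/14}g^{8/7}$, and $l\propto g^{-4/7}T^{1/28}$.

For $T\ll g^{1+D/2}$, with $g$ bounded, the core of the fluctuon is saturated. Put
\[
\epsilon_0=(Dv_D\kappa T/2)^{2/(D+2)}.
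\]
Then $\epsilon_0\ll g$ and $\beta\epsilon_0\gg\ln\beta$. The bound $N\leq C\epsilon^{D/2}$ makes the range $\epsilon>C\epsilon_0$ negligible in $Z$, and on the rest Eq.~(\ref{edge}) applies. Laplace's method and differentiation in $\mu$ give
\begin{equation}
\mathcal F+g\simeq\frac{D+2}{D}\epsilon_0,\qquad l\simeq(2\epsilon_0)^{-1/2}.
\label{sat}
\end{equation}
This argument uses no scaling hypothesis and holds at any $J$. It also applies to $n\geq2$, including the Kosterlitz--Thouless phase, with $\kappa$ replaced by $\frac{n-1}{D+2}\ln(g^{1+D/2}/T)$. For continuous spins we have not proved the analog of Eq.~(\ref{main2}). There the power law (\ref{Scrit}) describes $\ln N$ when the limit $g\to0$ is taken before $w\to0$.

To summarize, the fluctuation tail at the critical point is fixed by the equation of state of the order parameter. It consists of a critical part, with the exponent $\delta+1-D/2$, and a saturated part, with the ordinary Lifshitz exponent $D/2$ and one extra logarithm for continuous spins. The single function $I(w)$ describes both parts and the crossover between them. Correspondingly, there are two kinds of fluctuon: a weakly polarized one, with the energy (\ref{energy}), and a fully ordered one, with the energy (\ref{sat}).

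\end{document}
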